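# A mobility edge at every flux and tunneling ratio in quasiperiodic zigzag chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on 21-site zigzag chains with an Aubry–André potential have given evidence for a flux-dependent mobility edge. We prove that the infinite, noninteracting chain has a mobility edge for every flux, every nonzero ratio of the two tunneling strengths, and every irrational frequency, in an open set of potential strengths. No small parameter is needed. For Diophantine frequencies and almost every phase, the edge separates purely absolutely continuous spectrum from exponentially localized eigenstates. At the experimental tunneling ratio, we prove that flux alone drives the extremal states through the transition in an explicit range of potential strengths. For weak second-neighbor tunneling we locate the edge at all fluxes, and find that it splits into a symmetric pair at flux π/2.

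## I. Introduction

Interference can bring a quantum particle in a disordered medium to rest [1]. In a chain with nearest-neighbor (NN) tunneling $t$ and an Aubry–André (AA) potential of strength $\Delta$, this happens to all states at once, at $\Delta=2t$ [2,3]. A mobility edge, where extended and localized states meet in energy, requires that this coincidence be broken.

An, Meier and Gadway [4] broke it with next-nearest-neighbor (NNN) tunneling $t'$, which turns the chain into a zigzag ladder threaded by a flux $\phi$. On 21 sites with $t'/t\approx1/4$, they saw the lowest and highest states localize at different, flux-dependent values of $\Delta$. Such data cannot settle whether an edge exists in the infinite chain. Nor can the two extremal states reveal a single-particle edge at $\phi=\pi/2$, where a symmetry exchanges them.

Exact mobility edges have since been established in models built to be solvable [5–7]. Coexistence of the two kinds of states is also proved for sharply peaked potentials [8] and for small perturbations of the critical AA model [9]. At zero flux, the zigzag chain is dual to the Soukoulis–Economou model [10]. For that case Ge, Jitomirskaya, You and Zhou [11] classified energies by their Lyapunov exponents, and Lee, Čadež and Kim [12] gave an implicit condition for the edge. Numerical and approximate phase diagrams are also available [13,14]. These classifications do not show that both kinds of energy occur together. To our knowledge, this has been within reach of proof only perturbatively and without flux.

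Here we prove coexistence for all $t,t'>0$ and all $\phi$ (Theorem 2). The argument has two new ingredients. First, a glide symmetry fixes how the Lyapunov exponents depend on a complexified phase, at any flux. Second, a maximum principle connects the spectrum to large complex energies, where an energy-independent transition can be ruled out by direct calculation. We then establish the flux dependence, both for small $t'/t$ (Theorem 3) and at the parameters of the experiment (Theorem 4). The longer estimates are in the Supplemental Materials.

## II. Theoretical methods

We set $t=1$, $s=t'/t>0$ and $\alpha=2\pi\beta$, with $\beta$ irrational. The Hamiltonian of Ref. [4], on the infinite lattice, is

$$
(H\psi)_n=-\psi_{n+1}-\psi_{n-1}-s(\omega_n\psi_{n+2}+\bar\omega_n\psi_{n-2})+V_n\psi_n, \tag{1}
$$

with $\omega_n=e^{i(-1)^n\phi}$, $V_n=\Delta\cos(x+n\alpha)$ and $\Delta>0$. Its spectrum $\Sigma$ is independent of the phase $x$ and is the support of the density of states $dN$. We call $\beta$ Diophantine if $\operatorname{dist}(j\beta,\mathbb Z)\ge C^{-1}j^{-C}$ for some $C$ and all $j\ge1$. The golden mean is an example.

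For a solution of $H\psi=E\psi$, the vectors $F_n=(\psi_{n+1},\psi_n,\psi_{n-1},\psi_{n-2})^T$ obey $F_{n+1}=A_\pm(x+n\alpha)F_n$, with the sign $+$ for even $n$. The product $M(x)=A_-(x+\alpha)A_+(x)$ is an analytic cocycle over the rotation by $2\alpha$. As shown in Sec. III, its Lyapunov exponents per site are $\pm\gamma_1,\pm\gamma_2$, with $\gamma_1\ge\gamma_2\ge0$. We write $\gamma_j(E,y)$ when $x$ is replaced by $x+iy$, and omit $y$ when it is zero. Define

$$
\Gamma=\gamma_1+\gamma_2,\qquad c=\ln\frac{\Delta}{2s},\qquad m(E)=\gamma_1(E)-c. \tag{2}
$$

The Thouless formula [15] reads

$$
\Gamma(E)=\int\ln|E-E'|\,dN(E')-\ln s. \tag{3}
$$

Since $\Gamma\ge0$, the measure $dN$ has no atoms and $\Sigma$ has no isolated points.

We use four facts about analytic cocycles over an irrational rotation. Let $L_1\ge L_2\ge\cdots$ be the exponents and $L^k=L_1+\dots+L_k$. The first three facts are due to Avila, Jitomirskaya and Sadel [16], and the last to Furman [17].

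- **(T1)** The exponents are jointly continuous in the cocycle and the frequency, also for singular matrices and under rational approximation.
- **(T2)** For invertible cocycles, $L^k$ is a convex, piecewise affine function of $y$.
- **(T3)** If $L_k>L_{k+1}$ and $L^k$ is affine near $y$, the cocycle is $k$-dominated there: an invariant bundle of dimension $k$ grows uniformly faster than an invariant complement. The slope of $L^k$ is then an integer, and $L^k$ is locally pluriharmonic in any parameters on which the cocycle depends holomorphically.
- **(T4)** The $k$th exterior power of the $n$-step product has norm at most $C_\epsilon e^{n(L^k+\epsilon)}$, uniformly in the phase.

For estimates, put $\psi_n=(-s)^{-n}w_n$ on even sites and $\psi_n=(-s)^{-n}e^{i\phi}w_n$ on odd sites. Then

$$
w_{n+2}=w_{n+1}+a_nw_n+s^2w_{n-1}-s^4\bar\omega_n^2w_{n-2},\qquad a_n=s\bar\omega_n(V_n-E). \tag{4}
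$$

The top exponent of this recurrence is $\lambda=\gamma_1+\ln s$, so $m=\lambda-\ln(\Delta/2)$. With $\zeta=e^{i\phi}$ and $Z=-sE$, the map $(w_0,w_1,w_{-1},w_{-2})\mapsto(w_2,w_3,w_1,w_0)$ is a matrix $\mathcal M$ with upper left block

$$
\begin{pmatrix}\bar\zeta(Z+sV_0)&1\\ \bar\zeta(Z+sV_0)+s^2&1+\zeta(Z+sV_1)\end{pmatrix}. \tag{5}
$$

All other entries of $\mathcal M$ are independent of $E$ and $x$.

## III. Homogeneous gauge field studies

Shifting the chain by one site reverses the flux, and so transposes the tunneling matrix. To use this glide symmetry, introduce the current

$$
J_n(\chi,\psi)=\sum_{j<n\le l}(\chi_jH_{jl}\psi_l-\chi_lH_{lj}\psi_j)=F_n(\chi)^T\Omega_nF_n(\psi).
$$

It satisfies

$$
J_{n+1}-J_n=\chi_n(H\psi)_n-(H^T\chi)_n\psi_n. \tag{6}
$$

The matrices $\Omega_n$ are invertible and independent of $x$ and $E$, and the glide gives $\Omega_{n+1}=-\Omega_n^T$. With $\Omega=\Omega_0$, conservation of the current becomes

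$$
A_-(x)=-\Omega^{-1}A_+(x)^{-T}\Omega^T \tag{7}
$$

for all complex $x$ and $E$.

By (7), $A_+(x+\alpha)A_-(x)$ is conjugate to $M(x)^{-T}$. It also has the same exponents as $M$, so the exponents come in opposite pairs. Complex conjugation exchanges $A_+$ and $A_-$, which gives $\gamma_j(\bar E)=\gamma_j(E)$. Conjugating $-H$ by $(-1)^n$ gives

$$
m(E,\phi)=m(-E,\pi-\phi),\qquad \Sigma(\phi)=-\Sigma(\pi-\phi). \tag{8}
$$

The main consequence of (7) concerns the second exterior power. Let $\star$ be the matrix of the wedge pairing on $\Lambda^2\mathbb C^4$. For every invertible $B$,

$$
\Lambda^2(B^{-T})=(\det B)^{-1}\star(\Lambda^2B)\,\star .
$$

Apply this in (7) to $A_+$ and $\Omega^T$, whose determinants are constant. With $P=\star\,\Lambda^2\Omega^T$, we find that $\Lambda^2A_-$ is a constant multiple of $P(\Lambda^2A_+)P$. Hence

$$
\Lambda^2M(x)=\text{const}\cdot\mathcal K(x+\alpha)\mathcal K(x),\qquad \mathcal K=P\,\Lambda^2A_+ . \tag{9}
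$$

Thus $\Gamma$ is, up to a constant, the top exponent of a one-site cocycle, although the unit cell has two sites.

**Lemma 1.** *For all complex $E$ and real $y$,*

$$
2\gamma_1(E,y)=\max\{2\gamma_1(E),\,c+|y|\},\qquad \Gamma(E,y)=\max\{\Gamma(E),\,c+|y|\}.
$$

*Wherever $\gamma_1(E)>\gamma_2(E)$, the cocycle is 1-dominated, and $\gamma_1$ is locally harmonic in $E$ and real analytic in $(E,\Delta)$.*

*Proof.* As $y\to\pm\infty$, the matrix $e^{-|y|}\mathcal M$ tends to $e^{\mp ix}$ times a constant matrix. By (5), that matrix has two eigenvalues of modulus $s\Delta/2$ and two zero eigenvalues. By (T1), both $2\gamma_1(E,y)$ and $\Gamma(E,y)$ have the asymptote $c+|y|$. They are convex, so it suffices to show that their slopes are integers.

Take an open interval on which $\gamma_1$ and $\gamma_2$ are affine. If $\gamma_2>0$, the top exponent of $\mathcal K$ is simple, and (T3) gives $\Gamma'\in\mathbb Z$. If $\gamma_1>\gamma_2$, then (T3) applied to $M$ gives $2\gamma_1'\in\mathbb Z$. If $\gamma_1=\gamma_2$, then $2\gamma_1'=\Gamma'$, and this is an integer whether the exponents are positive or zero. The first formula follows.

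It remains to consider $\Gamma'$ when $\gamma_1>\gamma_2=0$. A nonzero slope would mean $\Gamma=\gamma_1=(c+|y|)/2>0$. This contradicts $\Gamma\ge c+|y|$, which holds by convexity. The second formula follows.

Finally, $\gamma_1>\gamma_2$ implies $2\gamma_1>\Gamma\ge c$. Then $\gamma_1(E,y)$ is constant near $y=0$, and (T3) applies. ∎

## IV. Localization studies

### A. The localization criterion

We call $E\in\Sigma$ *extended*, *critical* or *localized* according as $m(E)$ is positive, zero or negative. The first theorem justifies these names. At zero flux, its first statement is contained in Ref. [11]; see also Ref. [12].

**Theorem 1.** *For $E\in\Sigma$,*

$$
\gamma_2=\max\{-m,0\},\qquad \Gamma-c=\max\{m,0\}. \tag{10}
$$

*Suppose that $\beta$ is Diophantine and $\Delta>2s$. Then for almost every $x$, the spectrum of $H$ is purely absolutely continuous in $\{m>0\}$, and pure point with exponentially decaying eigenfunctions in $\{m<0\}$.*

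*Proof.* Both $\gamma_2$ and $\Gamma-c$ are nonnegative, and $m=(\Gamma-c)-\gamma_2$. If both were positive, Lemma 1 and (T3) would make $\Gamma$ harmonic near $E$. By (3), $E$ would lie outside $\Sigma$. This proves (10). The spectral statements are proved in Secs. S2–S4. ∎

### B. A mobility edge at every flux

**Theorem 2.** *Let $s>0$, let $\phi$ be arbitrary, and let $\beta$ be irrational.*

1. *There is no $\Delta$ at which the whole spectrum is critical.*
2. *The values of $\Delta$ at which extended and localized energies coexist form a nonempty open subset of $(2s,\,2+12s)$.*
3. *For all $\Delta>2s$ outside a countable set, there are only finitely many critical energies. If $\beta$ is Diophantine, $H$ then has no singular continuous spectrum for almost every $x$.*

The proof studies the difference $u(E)=\gamma_1(E)-\gamma_2(E)\ge0$ on the whole complex plane. We need the following lemma, proved in Sec. S1.

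**Lemma 2.** *As $|E|\to\infty$, $u(E)\to0$. There are arbitrarily large $E\in\mathbb C$ with $u(E)>0$.*

*Proof of part 1.* Since $\gamma_1\ge\Gamma/2\to\infty$, Lemma 2 gives an energy $E_1$ with $u(E_1)>0$ and $\gamma_1(E_1)>c$. Let $U$ be the component of the open set $\{u>0\}$ that contains $E_1$. By Lemma 1, $\gamma_1$ is harmonic on $U$.

The domain $U$ must meet the spectrum. Otherwise (3) would make $u=2\gamma_1-\Gamma$ harmonic on $U$. Since $u$ vanishes on $\partial U$ and at infinity, the maximum principle would give $u\le0$, which is false.

Choose $E_0\in U\cap\Sigma$, and suppose that $\gamma_1=c$ on $\Sigma$. Since $E_0$ is not isolated in $\Sigma$, analyticity gives $\gamma_1=c$ on a real interval around $E_0$. The normal derivative vanishes on this interval, because $\gamma_1(\bar E)=\gamma_1(E)$. A harmonic function with these data is constant. Hence $\gamma_1=c$ throughout $U$, contradicting the choice of $E_1$.

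*Proof of part 2.* For $\Delta\le2s$ we have $m\ge-c\ge0$, so no energy is localized. For $\Delta<2s$, all are extended.

Now let $R=\Delta/2\ge1+6s$. On $\Sigma$ we have $|a_n|\le s(4R+2+2s)$. Moreover,

$$
R^{-1}+s(4R+2+2s)R^{-2}+s^2R^{-3}+s^4R^{-4}<1 .
$$

Indeed, the left side decreases in $R$, and at $R=1+6s$ the inequality reduces to $s^2/R+s^4/R^2<10s^2$. By (4), $\lambda<\ln R$, so all energies are localized.

Consider the set of $\Delta$ with some extended energy and the set with some localized energy. Both are nonempty. Both are open, since $m$ and $\Sigma$ vary continuously. By part 1 they cover the connected set $(0,\infty)$, so they intersect.

*Proof of part 3.* At a critical point $(E_0,\Delta_0)$ with $\Delta_0>2s$, we have $\gamma_1=c>0=\gamma_2$. By Lemma 1, $m$ is real analytic nearby. We claim that it does not vanish identically there.

The energy $E_0$ is the smallest or the largest point of $\Sigma$ at which $N=N(E_0)$. Follow that point as $\Delta$ increases, keeping $N$ fixed. This gives a continuous path $E(\Delta)\in\Sigma$, because changing $\Delta$ by $\delta$ changes $H$ by at most $|\delta|$ in norm.

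Consider the set of $\Delta\ge\Delta_0$ for which $m$ vanishes identically near $(E(\Delta),\Delta)$. It is open. It is also closed, because a limit point is again critical and $m$ is analytic near it. If this set contained $\Delta_0$, there would be a critical energy for every larger $\Delta$, contrary to the proof of part 2. This proves the claim.

Near each critical point we may therefore write $m=\sum_jm_j(\Delta)(E-E_0)^j$, with some $m_j\not\equiv0$. Except at the isolated zeros of this coefficient, $m$ has isolated zeros in $E$. Countably many such neighborhoods cover all critical points. Outside a countable set of $\Delta$, the critical energies thus form a discrete compact set, which is finite.

Since $dN$ has no atoms, a finite set carries no spectral weight for almost every $x$. Theorem 1 completes the proof. ∎

In the coexistence range, $m$ changes sign between two spectral energies. The zeros of $m$ across which this happens are the mobility edges. As usual for quasiperiodic spectra, an edge may fall inside a gap.

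### C. Flux dependence of the edge

For small $s$ the phase diagram can be found at every flux. By the proof of Theorem 2, only $\Delta\le3$ and $|E|\le6$ need to be considered.

**Theorem 3.** *There are constants $s_0,C>0$ such that the following holds for $s<s_0$, $\Delta\le3$, and all $\phi$ and irrational $\beta$. An energy $E\in\Sigma$ is extended for $\Delta<\Delta_c$ and localized for $\Delta>\Delta_c$, where*

$$
\ln\frac{\Delta_c(E,\phi)}{2}=-sE\cos\phi+s^2\Big[2\sin^2\phi-2\cos\alpha-\big(\tfrac12+\cos^2\phi\big)E^2\Big]+O(s^3). \tag{11}
$$

*There are at most two mobility edges, and the extended energies are the part of $\Sigma$ in one interval. If $|\cos\phi|>Cs$, there is at most one edge, with extended states below it for $\cos\phi>0$ and above it for $\cos\phi<0$. At $\phi=\pi/2$, coexistence always takes the form of two edges $\pm E_c$ enclosing the extended states.*

*Proof.* By (4), the ratios $r_n=w_{n+1}/w_n$ satisfy

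$$
r_{n+1}=1+\frac{a_n}{r_n}+\frac{s^2}{r_nr_{n-1}}-\frac{s^4\bar\omega_n^2}{r_nr_{n-1}r_{n-2}} .
$$

For small complex $s$ and $|E|,|\Delta|\le7$, this is a contraction on sequences with $|r_n-1|\le1/2$. Its fixed point is holomorphic in $(s,E,\Delta)$. It attracts an open cone of solutions, so $\lambda$ is the average of $\ln|r_n|$. Iterating twice gives

$$
\ln r_{n+1}=a_n-a_na_{n-1}-\tfrac12a_n^2+s^2+O(s^3).
$$

Averaging over $x$ and the parity of $n$,

$$
m=\ln\frac2\Delta-sE\cos\phi+s^2\Big[1-\big(\tfrac12+\cos^2\phi\big)E^2-\frac{\Delta^2}{4}(2\cos\alpha+\cos2\phi)\Big]+O(s^3).
$$

By Cauchy's estimates, the remainder can be differentiated in $E$ and $\Delta$. Thus $\partial_\Delta m<0$, and solving $m=0$ gives (11). Also

$$
\partial_E^2m=-s^2(1+2\cos^2\phi)+O(s^3)<0,\qquad \partial_Em=-s\cos\phi+O(s^2).
$$

These give the statements on the number and orientation of the edges. At $\phi=\pi/2$, $m$ is even in $E$ by (8). ∎

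At zero flux, the linear term in (11) agrees with the approximate edge of Refs. [5,13]. At $\phi=\pi/2$ it vanishes, and the quadratic term makes the edges of the spectrum localize before its center. The crossing of the two extremal thresholds expected there in Ref. [4] therefore does not mean that the mobility edge disappears.

The experimental ratio $s=1/4$ need not lie below $s_0$, so we treat it separately.

**Theorem 4.** *Let $s=1/4$, $\beta=(\sqrt5-1)/2$ and $2.4\le\Delta\le2.9$. At $\phi=0$, the bottom of the spectrum is extended and the top is localized. At $\phi=\pi$, the bottom is localized and the top is extended. Each extremal energy therefore passes through the transition as the flux varies from $0$ to $\pi$.*

The case $\phi=0$ is proved in Sec. S5. The case $\phi=\pi$ follows from (8), and the last statement from continuity. This range overlaps the range $2.75\le\Delta\le3$ in which Ref. [4] scanned the flux for the ground state.

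## V. Conclusions

Any amount of NNN tunneling, at any flux, replaces the single AA transition by a range of potential strengths in which extended and localized states coexist. At the experimental tunneling ratio, the reversal with flux is a property of the infinite noninteracting chain. For weak NNN tunneling, the pair of edges at $\phi=\pi/2$ could be detected by comparing an extremal state with one near the center of the spectrum.

We have not determined the number or position of the edges for general $t'/t$. The interaction shifts reported in Ref. [4] are outside the scope of this work.

## Supplemental Materials

### S1. Large energies: proof of Lemma 2

Put $\epsilon=1/Z$. By (5), $\epsilon\mathcal M=M_0+\epsilon M_1(x)$, where $M_0$ vanishes outside its upper left block

$$
\begin{pmatrix}\bar\zeta&0\\ \bar\zeta&\zeta\end{pmatrix}.
$$

Since $dN$ has mean zero, (3) gives $u=2\lambda-\ln|Z|+O(\epsilon^2)$. Up to $O(\epsilon^2)$, $u$ is therefore the top exponent of $\epsilon\mathcal M$. This tends to zero by (T1), since $M_0$ has spectral radius one.

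*Case $\phi=0$.* Take $Z>0$ large. A solution of (4) that starts positive and nondecreasing stays so, and satisfies

$$
w_{n+2}\ge w_{n+1}+(Z-s\Delta-s^4)w_n .
$$

Hence $e^\lambda\ge\frac12+\sqrt{Z-s\Delta-s^4}$, and $u\ge Z^{-1/2}-O(1/Z)>0$. The case $\phi=\pi$ follows by the symmetry behind (8).

*Case $\sin\phi\ne0$.* Let $\kappa=1/(\bar\zeta-\zeta)$, and replace the first basis vector by $e_1+\bar\zeta\kappa e_2$. Then $M_0=\operatorname{diag}(\mu_1,\dots,\mu_4)=\operatorname{diag}(\bar\zeta,\zeta,0,0)$, and

$$
(M_1)_{11}=\bar\zeta(\kappa+sV_0),\qquad (M_1)_{22}=\zeta(-\kappa+sV_1),\qquad (M_1)_{12}=1 .
$$

Conjugation by $1+\epsilon Y(x)$ adds $M_0Y(x)-Y(x+2\alpha)M_0$ to $M_1$, with an error $O(\epsilon)$. It can remove the Fourier mode $e^{ikx}$ from the entry $(i,j)$ whenever $\mu_i\ne\mu_je^{2ik\alpha}$.

We remove $V_0$ and $V_1$ from the diagonal, and all off-diagonal entries of the first row. No resonance can obstruct this, because the entry $(1,2)$ is constant and $\zeta\neq\bar\zeta$.

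Choose $E$ imaginary, so that $\delta=\epsilon\kappa>0$. The conjugated matrix has first row $(\bar\zeta(1+\delta),0,0,0)+O(\delta^2)$ and entry $(2,2)$ equal to $\zeta(1-\delta)+O(\delta^2)$. All other entries are $O(\delta)$.

Consider the cone $|v_2|\le K|v_1|$, $|v_3|,|v_4|\le|v_1|$. With $C$ independent of $K\ge1$, the image $v'$ of a vector in this cone satisfies

$$
\frac{|v_1'|}{|v_1|}\ge1+\delta-CK\delta^2,\qquad
\frac{|v_2'|}{|v_1|}\le K(1-\delta)+C\delta+CK\delta^2,\qquad
\frac{|v_{3,4}'|}{|v_1|}\le CK\delta .
$$

For fixed $K>C$ and small $\delta$, the cone is invariant. Hence $u\ge\delta-O(\delta^2)>0$. ∎

### S2. Localized energies

We adapt Jitomirskaya's interpolation method [3], using a cofactor bound of the kind proved by Han and Schlag [18]. Let $\beta$ be Diophantine, and assume

$$
|\sin(x+j\alpha/2)|\ge C^{-1}(1+|j|)^{-C}\quad\text{for all } j\in\mathbb Z .
$$

For almost every $x$ this holds with some $C$. Let $E\in\Sigma$ have $m<0$, so that $\gamma_2>0$ and $\Gamma=c$. By Schnol's theorem, it suffices to show that every polynomially bounded solution $\psi$ decays exponentially.

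*Box determinants.* Restrict $H$ to the $\ell$ sites starting at $a$, and put $\theta_a=x+(a+\frac{\ell-1}2)\alpha$. Changing the parity of $a$ at fixed $\theta_a$ transposes this matrix. Reflecting the box reverses $\theta_a$, possibly with a transposition. Hence

$$
\det(H_{\rm box}-E)=Q_\ell(\cos\theta_a),
$$

where $Q_\ell$ is a polynomial of degree $\ell$ that does not depend on $a$. The coefficient of $e^{i\ell\theta_a}$ is $(\Delta/2)^\ell$, so $\max_{[-1,1]}|Q_\ell|\ge(\Delta/2)^\ell$.

*Green's function.* Let $G=(H_{\rm box}-E)^{-1}$. If $j$ is one of the two sites at either end of the box, then

$$
|G(n,j)|\le C_\epsilon\,e^{\epsilon\ell-\gamma_2|n-j|}\,\frac{(\Delta/2)^\ell}{|Q_\ell(\cos\theta_a)|}. \tag{S1}
$$

To prove this, take $a=0$. Let $T_{q,p}$ be the transfer matrix from site $p$ to site $q$, and let $\iota$ embed $\mathbb C^2$ as the first two coordinates. Gaussian elimination, with pivots of modulus $s$, gives $|Q_\ell|=s^\ell|\det(\iota^TT_{\ell,0}\iota)|$.

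For $g=G\delta_n$, the boundary conditions give

$$
\iota^TT_{\ell,0}\,\iota\,(g_1,g_0)^T=\text{const}\cdot\iota^TT_{\ell,n+1}e_1 .
$$

In Cramer's rule, both columns of the numerator have the factor $\iota^TT_{\ell,n+1}$. By (T4), the numerator is at most

$$
C\|\Lambda^2T_{\ell,n+1}\|\,\|T_{n+1,0}\|\le C_\epsilon e^{\ell\Gamma-n\gamma_2+\epsilon\ell}.
$$

Since $se^\Gamma=\Delta/2$ and $G$ is Hermitian, (S1) holds at the left end. Reflection gives the right end.

*Interpolation.* Fix $n_0$ with $\psi_{n_0}\ne0$, and let $\ell=|n-n_0|$ be large. Choose two disjoint intervals $I_0,I_1$ of starting sites, with $\ell+1$ sites in total. Boxes starting in $I_0$ should contain $n_0$, and those starting in $I_1$ should contain $n$, at distance at least $\ell/5$ from both ends. About $3\ell/5$ starting sites of each kind are available.

The Lagrange basis polynomials for the nodes $\cos\theta_a$, $a\in I_0\cup I_1$, are at most $e^{o(\ell)}$ on $[-1,1]$. To see this, use

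$$
2|\cos\theta-\cos\theta_b|=\Big|2\sin\frac{\theta+\theta_b}2\Big|\,\Big|2\sin\frac{\theta-\theta_b}2\Big| .
$$

The function $h(\xi)=\ln\max\{|2\sin\xi|,\ell^{-C'}\}$ has mean $o(1)$ and variation $O(\ln\ell)$. A Diophantine rotation has discrepancy $O(\ell^{-\delta})$ for some $\delta>0$. Koksma's inequality [19] then gives $\sum_{b\in I_0\cup I_1}h(\xi\pm b\alpha/2)=o(\ell)$, uniformly in $\xi$.

Omitting one term costs $O(\ln\ell)$, so the numerators of the basis polynomials are bounded above as required. In the denominators the cutoff is inactive for large $C'$, by the conditions on $\beta$ and $x$. The same sums therefore bound them below.

It follows that some $a\in I_0\cup I_1$ has $|Q_\ell(\cos\theta_a)|\ge(\Delta/2)^\ell e^{-\epsilon\ell}$. Express $\psi$ inside that box through $G$ and its boundary values. For small $\epsilon$ and large $\ell$, (S1) gives $|\psi|\le e^{-\gamma_2\ell/6}$ at $n_0$ if $a\in I_0$, or at $n$ if $a\in I_1$. The first alternative is impossible for large $\ell$. Hence $|\psi_n|\le e^{-\gamma_2|n-n_0|/6}$. ∎

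### S3. Duality

The substitution

$$
\psi_n=e^{in\theta}\sum_je^{ij(x+n\alpha)}\big(f_j^++(-1)^nf_j^-\big) \tag{S2}
$$

turns $H$ into the two-component operator

$$
(\hat Hf)_j=\tfrac\Delta2(f_{j+1}+f_{j-1})+W(\theta+j\alpha)f_j,
$$

$$
W(k)=-2\cos k\,\sigma_z-2s\cos\phi\cos2k+2s\sin\phi\sin2k\,\sigma_x .
$$

Since $W=W^T$, its exponents at $\operatorname{Im}\theta=\eta$ are $\pm\hat\gamma_1(\eta)$ and $\pm\hat\gamma_2(\eta)$. We claim the following analogue of the multiplicative Jensen formula of Ref. [11]:

$$
\sum_{j=1,2}\max\{\gamma_j(E,y),|\eta|\}=c+\tfrac12\sum_{j=1,2}\max\{\hat\gamma_j(E,\eta),|y|\}. \tag{S3}
$$

Replace $\beta$ by a reduced fraction $p/q$ with $q$ odd. Restrict $H$ to sequences with $\psi_{n+2q}=z\psi_n$, where $z=e^{2iq\theta}$. Restrict $\hat H$ to sequences with $f_{j+q}=z'f_j$, where $z'=e^{-iqx}$. Summed over one period, (S2) is a similarity between these two matrices of size $2q$.

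Let $D$ be their common characteristic polynomial at $E$, and let $T,\hat T$ be the transfer matrices over one period. The standard formula for periodic determinants (see, e.g., Ref. [18]) gives

$$
|D|=s^{2q}|z|^{-2}|\det(T-z)|=(\Delta/2)^{2q}|z'|^{-2}|\det(\hat T-z')| .
$$

Average $(2q)^{-1}\ln|D|$ over $\operatorname{Re}x$ and $\operatorname{Re}\theta$. By Jensen's formula, the first expression gives $\ln s$ plus half the top exponent of

$$
\bigoplus_{k=0}^4e^{2(k-2)\eta}\Lambda^kM .
$$

The second gives $\ln(\Delta/2)$ plus half the top exponent of $\bigoplus_ke^{(2-k)y}\Lambda^k\hat A$, where $\hat A$ is the one-step dual transfer matrix. By (T1) we may let $p/q\to\beta$. Since the exponents come in opposite pairs, the limit is (S3).

For real $x$ and $\theta$, the same similarity shows that $H$ and $\hat H$ have the same density of states.

### S4. Extended energies

Let $\beta$ be Diophantine, $\Delta>2s$, and $E\in\Sigma$ with $m>0$. Then $\gamma_1>c>0=\gamma_2$.

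Setting $\eta=0$ in (S3) and using Lemma 1 gives $\hat\gamma_1=\hat\gamma_2=\Gamma-c>0$. Setting $y=0$ shows that $\hat\gamma_1+\hat\gamma_2$ has slope 2 at $\eta=0^+$.

*Dual localization.* We use Theorem 1.4 of Han and Schlag [18], which reads as follows in our notation. Consider a block Jacobi operator with $d\times d$ blocks, constant invertible tunneling $B$, analytic Hermitian potential $W$, and Diophantine frequency. Assume that some orthogonal matrix $O$ satisfies $OW(\theta)O^{-1}=W(-\theta)^T$ and $OBO^{-1}=B^T$. Assume also that the finite-volume determinants with periodic boundary conditions have period $2\pi/d$ in $\theta$. Then, for almost every $\theta$, the operator has pure point spectrum with exponentially decaying eigenfunctions on the set of energies where $L_d>0$ and the slope of $L^d$ at $\eta=0^+$ is at most $2d-1$.

Here $d=2$ and $O=\sigma_z$. The periodicity follows from $\sigma_xW(k)\sigma_x=W(k+\pi)$. So for almost every $\theta$, $\hat H$ is localized in $\{m>0\}$.

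Let $\mathcal E$ be the set of eigenvalues obtained in this way, as $\theta$ runs over a $\sigma$-compact set of full measure that avoids $2\theta\in\alpha\mathbb Z+\pi\mathbb Z$. This is a Borel set, and it has full $dN$ measure in $\{m>0\}$.

If $f$ is an eigenvector at $\theta$, then $\sigma_zf_{-j}$ is one at $-\theta$. For $E\in\mathcal E$ and every $x$, (S2) therefore gives two nonzero bounded solutions $\psi^1,\psi^2$ of $H\psi=E\psi$. They are independent, because their frequencies lie in the disjoint sets $\pm\theta+\alpha\mathbb Z+\pi\mathbb Z$.

*Bounded Green's function.* The next step is a subordinacy argument; compare Ref. [20]. By Lemma 1 the cocycle is 1-dominated. Conservation of $J_n(\bar\psi,\psi)$ then gives an invariant splitting into a uniformly expanded line, a uniformly contracted line, and their $J$-orthogonal complement. The form $J$ is nondegenerate on this central plane. Being bounded and independent, $\psi^1$ and $\psi^2$ span it.

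Let $g=(H-E-i\epsilon)^{-1}\delta_0$, with $0<\epsilon<1$, and write $F_n=F_n(g)$. Then

$$
\epsilon\|g\|^2=\operatorname{Im}g_0\le|F_0|,\qquad \epsilon\|g\|\le1 .
$$

The bounded sequence $F_n$ obeys the transfer recurrence at energy $E$, with a forcing term bounded uniformly in $\epsilon$. Its expanded and contracted components are therefore bounded uniformly in $\epsilon$.

Put $b(n)=(J_n(\bar\psi^1,g),J_n(\bar\psi^2,g))$. Then $|F_0|\le C(1+|b(0)|)$ and $|b(n)|\le C|F_n|$. For $0\le n\le1/\epsilon$, (6) and the Cauchy–Schwarz inequality give

$$
|b(n)-b(0)|\le C\big(1+\epsilon\sqrt n\,\|g\|\big)\le C\big(1+|F_0|^{1/2}\big).
$$

Some $n$ in this range has $|F_n|^2\le C\epsilon\|g\|^2\le C|F_0|$. Combining these bounds gives $|F_0|\le C(1+|F_0|^{1/2})$. Hence $g_0$ stays bounded as $\epsilon\to0$. The same argument applies at every site.

The singular part of a spectral measure is carried by energies where the imaginary part of the Green's function diverges, so it gives no weight to $\mathcal E$. The phase average of each site's spectral measure is $dN$. For almost every $x$, the rest of $\{m>0\}$ therefore carries no weight either. This completes the proof of Theorem 1. ∎

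### S5. The experimental parameters: proof of Theorem 4

Here $\phi=0$, $s=1/4$ and $R=\Delta/2$. To five decimals, $\cos\alpha=-0.73737$, $\cos2\alpha=0.08743$ and $\cos^2(\alpha/2)=0.13132$.

**The bottom of the spectrum, $\Delta\le2.9$.** Use the trial sequences $1$ and $\sqrt2\cos(x+n\alpha)$, cut off to long boxes. In the limit, $H$ has the matrix

$$
\begin{pmatrix}-5/2&\Delta/\sqrt2\\ \Delta/\sqrt2&-2\cos\alpha-\frac12\cos2\alpha\end{pmatrix}
$$

on their span. Its last entry is below $1.432$. So $E=\min\Sigma$ satisfies

$$
-E\ge0.534+\sqrt{1.966^2+\Delta^2/2}\ge1.16\,\Delta .
$$

The coefficients $a_n$ in (4) are therefore positive, with geometric mean

$$
\bar a=\tfrac18\big(|E|+\sqrt{E^2-\Delta^2}\big)\ge0.43R .
$$

Take a positive nondecreasing solution, and put $b=s^2-s^4=15/256$. Its ratios satisfy

$$
r_{n+1}\ge1+\frac{a_n}{r_n}+\frac{b}{r_nr_{n-1}} .
$$

Define $\rho>0$ by $p_1+p_2+p_3=1$, where $(p_1,p_2,p_3)=(\rho^{-1},\bar a\rho^{-2},b\rho^{-3})$. Concavity of the logarithm gives

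$$
\ln r_{n+1}\ge p_1\ln\rho+p_2\ln\frac{\rho^2a_n}{\bar a\,r_n}+p_3\ln\frac{\rho^3}{r_nr_{n-1}} .
$$

Averaging over $n$ gives $\lambda\ge\ln\rho$. For $R\le1.45$ we have $1.43/R+b/R^3>1.005$, so $\rho>R$. Hence $m>0$.

**The top of the spectrum, $\Delta\ge2.4$.** We first show that $E=\max\Sigma$ satisfies $\Delta\le E\le\Delta+1$. The lower bound follows from the diagonal entries of $H$.

Let $(Sf)_n=f_{n-1}$ and $B=S+S^{-1}$. Since $(B+1)^2\ge0$,

$$
H=\tfrac32-\tfrac14(B+2)^2+V\le\tfrac34-\tfrac12B+V .
$$

With $e=\Delta+\frac14$, the operator $e+\frac12B-V$ is a sum of two-site matrices

$$
\frac12\begin{pmatrix}e-V_n&1\\1&e-V_{n+1}\end{pmatrix}.
$$

These are nonnegative, because completing the square in $\cos(x+n\alpha+\alpha/2)$ gives

$$
(e-V_n)(e-V_{n+1})\ge(e^2-\Delta^2)\sin^2(\alpha/2)>1 .
$$

This proves the upper bound.

To bound $\lambda$, we use a matrix form of Graeffe's root squaring. Let $a=\operatorname{diag}(a_n)$ and

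$$
X=1-S^{-1}+aS+s^2S^2-s^4S^3 .
$$

The leading principal minors of a section of $X$ obey (4). Changing the first four entries of its first column produces any initial data. Let $X'$ be $X$ conjugated by $(-1)^n$, which leaves these minors unchanged. Row $n$ of $XX'$ is given by

$$
\begin{aligned}
XX'={}&-S^{-2}+(1+a_n+a_{n+1})+(2s^2-2s^4-a_na_{n-1})S^2\\
&+s^2(a_n-a_{n-2})S^3+s^4(1+a_n+a_{n-3})S^4-s^8S^6 .
\end{aligned}
$$

In a product of finite sections, only boundedly many rows differ from these. Hadamard's inequality and concavity of the logarithm then bound $e^{4\lambda}$ by the mean squared row norm. With $\mu=E/4$ and $d=\Delta/4$,

$$
\begin{aligned}
e^{4\lambda}\le{}&1+(2\mu-1)^2+2d^2\cos^2\tfrac\alpha2+\Big(\mu^2+\tfrac{d^2}2\cos\alpha-\tfrac{15}{128}\Big)^2\\
&+2\mu^2d^2\cos^2\tfrac\alpha2+\tfrac{d^4}8+\varrho ,
\end{aligned}
$$

where $\varrho$ is the contribution of $S^3$, $S^4$ and $S^6$.

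Put $k=\Delta/2.4\ge1$. Then $d=0.6k$ and $d\le\mu\le0.6k+0.25\le0.85k$. These imply

$$
0\le2\mu-1\le0.7k^2,\qquad 0\le\mu^2+\tfrac{d^2}2\cos\alpha-\tfrac{15}{128}\le0.473k^2,\qquad \varrho\le0.003k^2 .
$$

Term by term,

$$
e^{4\lambda}\le(1+0.49+0.095+0.224+0.069+0.017+0.003)\,k^4<1.9\,k^4 .
$$

Since $R^4=2.0736\,k^4$, we obtain $\lambda<\ln R$. Hence $m<0$. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[3] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[4] F. A. An, E. J. Meier, and B. Gadway, Phys. Rev. X **8**, 031045 (2018); arXiv:1705.09268.

[5] J. Biddle and S. Das Sarma, Phys. Rev. Lett. **104**, 070601 (2010).

[6] Y. Wang, X. Xia, J. You, Z. Zheng, and Q. Zhou, arXiv:2110.00962.

[7] H.-Y. Cui, Y.-C. Yu, and X. Cai, arXiv:2608.22264.

[8] K. Bjerklöv and R. Krikorian, J. Spectr. Theory **11**, 1215 (2021).

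[9] A. Avila, Acta Math. **215**, 1 (2015).

[10] C. M. Soukoulis and E. N. Economou, Phys. Rev. Lett. **48**, 1043 (1982).

[11] L. Ge, S. Jitomirskaya, J. You, and Q. Zhou, arXiv:2306.16387.

[12] S. Lee, T. Čadež, and K.-M. Kim, arXiv:2601.15799.

[13] J. Biddle, D. J. Priour, B. Wang, and S. Das Sarma, Phys. Rev. B **83**, 075105 (2011).

[14] M. Gonçalves, B. Amorim, E. V. Castro, and P. Ribeiro, arXiv:2103.03895.

[15] S. Kotani and B. Simon, Commun. Math. Phys. **119**, 403 (1988); A. Haro and J. Puig, Nonlinearity **26**, 1163 (2013).

[16] A. Avila, S. Jitomirskaya, and C. Sadel, J. Eur. Math. Soc. **16**, 1915 (2014); arXiv:1306.1605.

[17] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[18] R. Han and W. Schlag, arXiv:2309.03423.

[19] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[20] Z. Wang, D. Xu, and Q. Zhou, arXiv:2506.23098.
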